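\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\numberwithin{equation}{section}
\def\ed{\mathrm d}
\def\C{\mathbb C}
\def\kk{\Bbbk}
\def\A{\mathcal A}
\def\T{\mathcal T}
\def\D{\mathcal D}
\def\K{\mathcal K}
\def\OO{\mathcal O}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\m{\mathfrak m}
\def\sll{\mathfrak{sl}_2}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\codim}{codim}

\title[B\"acklund Transformations of Euler-Lagrange Systems]{Rank-1 B\"acklund Transformations of Euler-Lagrange Systems: A Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

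\begin{document}
\begin{abstract}
\emph{Which hyperbolic Euler-Lagrange systems in the plane have a rank-$1$ B\"acklund transformation, and where does it lead?} We show that every nontrivial pseudopotential of such a system extends uniquely to a special B\"acklund transformation, whose target is again Euler-Lagrange. We then classify these transformations for systems without Darboux invariants or characteristic conservation laws. Each one is integrable by quadratures, or relates two quotients of the isometric immersion problem of a surface, or is a Hecke modification of bundles on a curve of genus at most $2$. No symmetry, spectral parameter or Riccati form is assumed.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Goursat's B\"acklund problem \cite{Go} asks for all pairs of differential equations that are related by a B\"acklund transformation. Hu \cite{Hu2} posed it for rank-$1$ transformations between hyperbolic Euler-Lagrange systems. He singled out the \emph{special} transformations, which include many classical ones, and found obstructions to their existence. We prove that, under a nondegeneracy assumption on the characteristics, special transformations have only three sources.

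\subsection{Three Examples}\

{\bf 1.} If a Lagrangian $L(x,y,p,q)$, with $p=z_x$ and $q=z_y$, does not involve $z$, then each critical function $z$ has a potential $w$ with $\ed w=L_p\,\ed y-L_q\,\ed x$. This $w$ is critical for the Legendre transform of $L$.

{\bf 2.} Let $\Sigma$ be a surface with a metric, and $\mathbb S$ a $3$-dimensional space form, both complexified. Let $P$ be the $8$-manifold of isometric linear injections $T_s\Sigma\to T_x\mathbb S$. With the usual moving frame forms $\vartheta$ on $\Sigma$ and $\mu$ on $\mathbb S$, isometric immersions are integral surfaces of
\begin{equation}\label{isom}
\mu^1=\vartheta^1,\quad \mu^2=\vartheta^2,\quad \mu^3=0,\quad \mu^1_2=\vartheta^1_2 .
\end{equation}
Let $G_o$ and $G_\ell$ be the groups of isometries fixing a point $o$ and preserving a null geodesic $\ell$ through $o$, respectively. The quotient $P/G_o$ is \emph{Darboux's equation} for the distance from the immersed surface to $o$. The $6$-manifold $P/(G_o\cap G_\ell)$ relates its solutions to those of $P/G_\ell$.

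{\bf 3.} Let $C$ be a curve of genus $2$ and $\omega$ a holomorphic $1$-form with distinct zeros $p_\pm$. The $\mathrm{SL}_2$-bundles on $C$ with a line in the fibre at each of $p_\pm$ have five moduli, and their moduli space carries an Euler-Lagrange system. Modifying the bundle along a line in a third fibre is a B\"acklund transformation. The construction extends to genus $0$ and $1$ if $\omega$ is allowed to have poles. We call the results \emph{Hecke systems} (Definition \ref{Heckedef}).

\subsection{Geometric Formulations}
All objects are holomorphic; real-analytic ones are complexified. All statements are local and are made near generic points.

A \emph{hyperbolic Monge-Amp\`ere system} is a $5$-manifold $M$ with a contact distribution $W=\ker\theta$ and a splitting $W=W_+\oplus W_-$ into planes such that $[W_+,W_-]\subset W$. The annihilators of $W_\pm$ are the characteristic systems. The letters $X$ and $Y$ denote sections of $W_+$ and $W_-$. The component $[Y,X]_+$ defines a connection on $W_+$ along $W_-$, and $[X,Y]_-$ defines one on $W_-$ along $W_+$.

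Write $\ed\theta|_W=\Omega_++\Omega_-$, where $\Omega_\pm$ is an area form on $W_\pm$. The system is \emph{Euler-Lagrange} if $\theta$ can be scaled so that $\Pi=\theta\wedge(\Omega_+-\Omega_-)$ is closed \cite{BGG}. Equivalently, $\Omega_\pm$ is parallel along $W_\mp$: in the structure equations of \cite[Section 2]{Hu2}, both conditions read $\phi_0\equiv0$ mod $\omega^0$. We always use this scaling.

\begin{Def}
A \emph{pseudopotential} is a submersion $N^6\to M$ together with a lift of $W$ to $N$ for which $[W_+,W_-]\subset W$. It is \emph{nontrivial} if $W+[W,W]=TN$. A \emph{rank-$1$ B\"acklund transformation} is a triple $(N,W_+,W_-)$ that is a nontrivial pseudopotential of two systems $M$ and $\bar M$ whose contact forms $\theta,\bar\theta$ are independent on $N$. It is \emph{special} if $\ed\theta\wedge\ed\bar\theta$ vanishes on $W$.
\end{Def}

These are the transformations of \cite{Hu2}, written with vector fields; `special' is the condition $\epsilon\mu^4=-1$ there. A \emph{conservation law} is a $1$-form $\sigma$ on $M$ with $\ed\sigma(W_+,W_-)=0$. It is nontrivial if the pseudopotential $\ed w=\sigma$ is.

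Choose a frame $X_1,X_2$ of $W_+$. On an integral surface, let $X_1+s_0X_2$ be the characteristic field in $W_+$, and let $s_1,s_2,\dots$ be the successive derivatives of $s_0$ along it. A \emph{Darboux invariant} is a nonconstant function of the point of $M$ and of finitely many $s_j$ that is constant along the $W_-$-characteristics of all integral surfaces, or the same with $+$ and $-$ exchanged.

\begin{Def}
The system $M$ is \emph{primitive} if, on every open subset,
\begin{enumerate}
\item[(P1)] no nonzero section of $W_\pm^*$ is parallel along $W_\mp$;
\item[(P2)] there is no Darboux invariant.
\end{enumerate}
\end{Def}

Condition (P1) says that the characteristic systems contain no conservation laws except multiples of $\theta$. It excludes, for instance, the equations $z_{xy}=F(x,y,z,z_x,z_y)$.

\subsection{The Classification}
The first result holds for all Euler-Lagrange systems, and also in the real smooth category.

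\begin{theorem}\label{ThmA}
Let $M$ be a hyperbolic Euler-Lagrange system. Every nontrivial pseudopotential $N\to M$ is one leg of a unique special B\"acklund transformation $M\leftarrow N\to\bar M$, and $\bar M$ is Euler-Lagrange.
\end{theorem}

The second is our main result.

\begin{theorem}\label{ThmB}
Let $M$ be a primitive hyperbolic Euler-Lagrange system. Every special rank-$1$ B\"acklund transformation $M\leftarrow N\to\bar M$ is of one of the following kinds.
\begin{enumerate}
\item[\bf (I)] $M$ has a nontrivial conservation law, and $N$ is given by a linear equation $\ed w=\sigma_0+w\sigma_1$, where $\sigma_0,\sigma_1$ are $1$-forms on $M$.
\item[\bf (II)] It is $P/G_o\leftarrow P/(G_o\cap G_\ell)\to P/G_\ell$, as in Example {\bf 2}, for some surface and some space form.
\item[\bf (III)] $M$ and $\bar M$ are Hecke systems with the same datum $(C,\omega,\mathfrak l)$, and $N$ is the Hecke modification at a point of $C$ that is neither a zero nor a pole of $\omega$.
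\end{enumerate}
\end{theorem}

\begin{corollary}\label{Cor}
A primitive hyperbolic Euler-Lagrange system has a rank-$1$ B\"acklund transformation, special or not, if and only if it has a nontrivial conservation law, or is a Darboux equation, or is a Hecke system.
\end{corollary}

By Noether's theorem, the first alternative amounts to a variational symmetry. The third involves only finitely many constants. In Section \ref{examples} we also show that a special transformation can relate systems of negative and positive type, which answers Question {\bf a} of \cite{Hu2}.

The main point of the proof is that one transformation creates its own spectral parameter. The variational structure forces the pseudopotential to be of Riccati type (Proposition \ref{Riccati}). It also provides a canonical flow on $\sll$-valued zero-curvature representations. The stationary points of this flow give (II), and all other points give (III).

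Earlier classifications assume homogeneity \cite{Cl}, a wave equation at one end \cite{CI09}, a quasilinear form \cite{CI13}, or the setting of Bianchi's theory of quadrics \cite{Di}. A bound on the generality of generic transformations is in \cite{Hu1}. Pseudopotentials come from \cite{WE}, and the construction of transformations by symmetry reduction, as in (II), from \cite{AF}. Theorem \ref{ThmA} and case (II) were suggested by Poisson-Lie duality \cite{KS}. The data $(C,\omega,\mathfrak l)$ are of the kind from which Costello and Yamazaki \cite{CY} construct integrable field theories; see also \cite{Kr}. Hecke modifications appear as B\"acklund transformations of Hitchin systems in \cite{LOZ}. Our algebraic tools are a version of characteristic Lie algebras \cite{LSS} and an identity used by Razmyslov \cite{Ra}.

\section{Pseudopotentials and Lax Connections}

\emph{Proof of Theorem \ref{ThmA}.} By nontriviality, there is a unique $1$-form $\beta$ on $N$ with $\beta|_W=0$ and $\ed\beta|_W=\Omega_+-\Omega_-$. In a special transformation, $\bar\theta$ must be a multiple of $\beta$, and the fibres of $N\to\bar M$ must be its Cauchy characteristics. This proves uniqueness.

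For existence, consider the closed form
\[
\bar\Pi=\Pi+\ed(\theta\wedge\beta)=\Pi-\theta\wedge\ed\beta+\ed\theta\wedge\beta .
\]
It vanishes on $\ker\beta$, so $\bar\Pi=\beta\wedge\Psi$. Restricting to $\ker\theta$ gives $\Psi|_W=\Omega_++\Omega_-$. Hence the kernel of $\bar\Pi$ is a line in $\ker\beta$ transverse to $W$, and $\bar\Pi$ descends to the leaf space $\bar M$ of this line field. So does $\ker\beta$, since $\beta$ is the only linear divisor of $\bar\Pi$ up to scale. The pencil spanned by $\ed\beta$ and $\Psi$ on $\ker\beta$ descends too, and the images of $W_\pm$ are the kernels of its two degenerate members. Thus $\bar M$ is a hyperbolic Monge-Amp\`ere system. It is Euler-Lagrange because $\bar\Pi$ is closed. \qed

\medskip
Let $\kk$ be an algebraic closure of the field of meromorphic functions on $M$, and $\T$ the $\kk$-span of the vector fields. Finitely many elements of $\kk$ are holomorphic near a generic point, so we may compute over $\kk$. Put $K=\kk((t))$. Below, $\g$ is a finite-dimensional complex Lie algebra tensored with $\kk$, or $\sll(K)$, or the algebra $K\partial_t$ of vector fields, or a direct sum of these. In each case $\T$ acts on $\g$ coefficientwise.

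A \emph{Lax connection} is a $\kk$-linear lift $v\mapsto v+A(v)$ of $W$ to $\T\ltimes\g$ that preserves brackets between $W_+$ and $W_-$. We denote vectors and their lifts by the same letter, and write $\nabla_vx=[v,x]$ for $x\in\g$. Expanding a pseudopotential in a fibre coordinate $t$ gives a Lax connection with $\g=K\partial_t$.

Choose frames of $W_\pm$ with $\theta([X_1,X_2])=\theta([Y_1,Y_2])=1$. There are unique $X_0,Y_0$ such that
\[
T_+=[X_1,X_2]+X_0,\qquad T_-=[Y_1,Y_2]+Y_0
\]
have the same image in $\T$. Put $\Phi=T_+-T_-\in\g$, and define $\eta:W\to\g$ by
\begin{equation}\label{eta}
\eta(X)=[\Phi,\nabla_X\Phi],\qquad \eta(Y)=-[\Phi,\nabla_Y\Phi].
\end{equation}

\begin{lemma}\label{linearized}
Let $M$ be Euler-Lagrange. For every Lax connection, $[Y,T_+]$ and $[X,T_-]$ lie in $W$, and
\begin{equation}\label{Moutard}
\nabla_Y\nabla_X\Phi-\nabla_{[Y,X]_+}\Phi,\qquad \nabla_X\nabla_Y\Phi-\nabla_{[X,Y]_-}\Phi,\qquad [T_\pm,\Phi]
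\end{equation}
lie in $\kk\Phi$. Moreover, $\nabla_X\eta(Y)-\nabla_Y\eta(X)-\eta([X,Y])=0$.
\end{lemma}

\emph{Proof.} In our frames the connections on $W_\pm$ are trace-free, so the first claim follows from the Jacobi identity. In particular $\nabla_X\Phi\equiv[X,T_+]$ mod $W$. The space $W'=W+\kk T_++\kk T_-$ contains $[W,W]$ and meets $\g$ in $\kk\Phi$. Modulo $W'$,
\[
\nabla_Y\nabla_X\Phi\equiv[Y,[X,T_+]]\equiv[[Y,X],T_+]\equiv\nabla_{[Y,X]_+}\Phi .
\]
The second expression in \eqref{Moutard} is symmetric to this one. For the third, the Jacobi identity gives $[T_+,T_-]\in W'$. In the last formula of the lemma the terms $[\nabla_X\Phi,\nabla_Y\Phi]$ cancel, leaving brackets of $\Phi$ with the first two expressions in \eqref{Moutard}. \qed

\section{Characteristic Algebras}

Fix a Lax connection. Let $\A^i_\pm$ be the $\kk$-span of the brackets of length at most $i$ of elements of $W_\pm$, and let $\A_\pm=\bigcup_i\A^i_\pm$. Induction on $i+j$ with the Jacobi identity gives
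\begin{equation}\label{matched}
[\A_+^i,\A_-^j]\subset\A_+^i+\A_-^j .
\end{equation}
Hence $\A=\A_++\A_-$ is closed under brackets. Put
\[
H=\A\cap\g,\quad H_\pm=\A_\pm\cap\g,\quad U=H\cap(W_++\A_-),\quad E^i=H\cap\A_+^i .
\]
Every statement below has a counterpart with $+$ and $-$ exchanged.

\begin{lemma}\label{basic}
Assume {\rm (P1)}.
\begin{enumerate}
\item[(a)] $U$ generates $H$, $[H_-,U]\subset U$, and $\dim U/H_-\le2$.
\item[(b)] If $\dim U/H_-=2$, some element of $H_-$ is not nilpotent on $U/H_-$. If $M$ is also Euler-Lagrange, all elements act with trace zero.
\item[(c)] $H/H_-$ is a union of finite-dimensional $H_-$-modules, and $H_++H_-$ has finite codimension in $H$.
\item[(d)] For each noncommutative polynomial $u$ in $\ad H_-$ there is a finite-dimensional space $E_u$ with $uE^i\subset E^i+E_u$ for all large $i$.
\end{enumerate}
\end{lemma}

\emph{Proof.} The differential of a nonconstant first integral of $W_\pm$ would violate (P1). So $\A_\pm^n\to\T$ is onto for some $n$.

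(a) Let $H'$ be generated by $U$. By \eqref{matched}, $\A_-$ normalizes $U$. Thus $\A_-+H'$ is a subalgebra containing $W$, and $H'=H$. Also $U/H_-\cong(W_++\A_-)/\A_-$.

(b) Here $U/H_-\cong W_+$, and the action of $\A_-$ extends the connection along $W_-$. In the Euler-Lagrange case it therefore preserves $\Omega_+$. If $H_-$ acts nilpotently, its invariants in $W_+^*$ are nonzero by Engel's theorem. On them the action of $\A_-$ factors through a flat connection on $M$, whose parallel sections violate (P1).

(c) Use the modules $H\cap(\A_+^i+\A_-)$, and the equalities $\A_\pm=H_\pm+\A_\pm^n$.

(d) By \eqref{matched}, $uE^i\subset H\cap(\A_+^i+\A_-^j)$ with $j$ independent of $i$. For $i\ge n$ this space is $E^i+H\cap(\A_+^n+\A_-^j)$. \qed

\medskip
Suppose that $W_+\cap\A_-=0$. We prolong the action of $\A_-$ to the variables $s_j$. Put $\D=X_1+s_0X_2+\sum s_{j+1}\partial_{s_j}$. For $a\in\A_-$ write
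\[
[a,X_1]+s_0[a,X_2]=c\,(X_1+s_0X_2)-a_0X_2+b,\qquad b\in\A_-\otimes\kk[s_0],
\]
and define recursively, for all $a$ at once,
\begin{equation}\label{recursion}
a_{j+1}=\D a_j+c\,s_{j+1}+b_j,\qquad \hat a=a+\textstyle\sum a_j\partial_{s_j}.
\end{equation}
Here $a\mapsto a_j$ is $\kk$-linear and is extended $\kk[s]$-linearly, and $a_j$ involves only $s_0,\dots,s_j$. The recursion says that $[\hat a,\D]=c\D+\hat b$. The two characteristic fields of an integral surface satisfy the same relation, so there $Ys_j=Y_j$. Since all values of $Y$ and of $s_0,\dots,s_j$ occur on integral surfaces, Darboux invariants are the nonconstant first integrals of the fields $\hat Y$.

\begin{lemma}\label{prolong}
The map $a\mapsto\hat a$ preserves brackets.
\end{lemma}

\emph{Proof.} Let $\mathcal V$ be the $\kk[s]$-span of the fields $v=[\hat a,\hat a']-\widehat{[a,a']}=\sum v_j\partial_{s_j}$, and $\mathcal S$ the span of $\D$ and the $\hat a$. By the Jacobi identity,
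\[
[v,\D]=v_0X_2+\textstyle\sum(v_{j+1}-\D v_j)\partial_{s_j}\in\mathcal S+\mathcal V .
\]
As $W_+\cap\A_-=0$, this forces $v_0=0$ and $[v,\D]\in\mathcal V$. By induction on $j$, the component $v_j$ vanishes on all of $\mathcal V$. \qed

\begin{lemma}\label{twosided}
If $M$ is primitive and $\dim H=\infty$, then $\dim H_\pm=\infty$.
\end{lemma}

\emph{Proof.} Suppose $\dim\A_-<\infty$. If $W_+\cap\A_-\ne0$, then $W_++\A_-$ is a subalgebra, and $\A$ is finite-dimensional. Otherwise the $\hat a$ span an involutive distribution on $M\times\C^{j+1}$ of rank at most $\dim\A_-$. For large $j$ it has a first integral, against (P2). \qed

\section{Hecke Systems}

Let $C$ be a compact Riemann surface of genus $g$ with distinct points $p_\pm$, and $\OO$ the ring of meromorphic functions with no other poles. Let $\tau$ be a local coordinate at either point, and $e,h,f$ the standard basis of $\sll$. Grade $\sll(\C((\tau)))$ by
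\[
\deg\tau^ne=2n+1,\qquad\deg\tau^nh=2n,\qquad\deg\tau^nf=2n-1,
\]
and let $L^i$ be the space of series with all terms of degree at least $-i$. The part $\mathfrak n$ of negative degree is generated by $x_1=f$ and $x_2=\tau^{-1}e$, with the defining relations \cite[Theorem 9.11]{Kac}
\begin{equation}\label{Serre}
(\ad x_1)^3x_2=(\ad x_2)^3x_1=0 .
\end{equation}
Let $L$ be the sum of the two loop algebras at $p_+$ and $p_-$, and $L^{i,j}=L^i\oplus L^j$.

Let $\h\subset\sll(\OO)$ be a complex subalgebra containing $\sll(\mathfrak a)$ for some nonzero ideal $\mathfrak a\subset\OO$. Let $\gamma_\pm$ be holomorphic maps from a manifold $M$ to $\mathrm{GL}_2(\C((\tau)))$, with $\gamma_\pm$ and $\gamma_\pm^{-1}$ of bounded pole order. For $a=v+x\in TM\oplus\h$, let $a_\pm$ be the trace-free part of $\gamma_\pm^{-1}(v\gamma_\pm)+\gamma_\pm^{-1}x\gamma_\pm$, and define
\[
\kappa:TM\oplus\h\to L/L^{0,0},\qquad \kappa(a)=(a_+,a_-).
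\]
At each point of $M$ we regard $\h$ as a subspace of $L$ by $x\mapsto(x_+,x_-)$. We call $(M,\gamma)$ a \emph{chart} for $\h$ if, at every point,
\begin{equation}\label{chart}
\kappa\text{ is bijective},\qquad \h\cap L^{2,1}=\h\cap L^{1,2}=0 .
\end{equation}
Geometrically, $\gamma_\pm$ are the gluing maps of a family of bundles with lines at $p_\pm$ and a level structure, and $\kappa$ is bijective when $M$ is a local moduli space for these. By Riemann-Roch, the map $\h\to L/L^{0,0}$ has
\begin{equation}\label{RR}
\dim\operatorname{coker}-\dim\ker=3g-1+\codim\h .
\end{equation}

\begin{Def}\label{Heckedef}
A \emph{Hecke datum} $(C,\omega,\mathfrak l)$ consists of a meromorphic $1$-form $\omega$ on $C$ with exactly two zeros $p_\pm$, both simple, and a subalgebra $\mathfrak l\subset\sll(\OO_Z)$, where $Z$ is the polar divisor of $\omega$, that is Lagrangian for $\sum_Z\Res\tr(xy)\omega$. A \emph{Hecke system} is a chart for the preimage $\h\subset\sll(\OO)$ of $\mathfrak l$.
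\end{Def}

Here $\deg Z=4-2g$. So $g\le2$, $\codim\h=6-3g$, and $\dim M=5$. By the residue theorem, $\h$ is isotropic for
\begin{equation}\label{B}
B(x,y)=\Res_{p_+}\tr(xy)\,\omega+\Res_{p_-}\tr(xy)\,\omega .
\end{equation}
Note that $\tr(L^iL^j)$ has poles of order at most $(i+j)/2$. In particular $B$ induces a nondegenerate form on the plane $L^{2,2}/L^{1,1}$, for which the two coordinate axes are orthogonal.

\begin{Prop}\label{HeckeMA}
On a Hecke system, $W_+=\kappa^{-1}(L^{1,0})$ and $W_-=\kappa^{-1}(L^{0,1})$ project to a primitive Euler-Lagrange system and define a Lax connection with $H=\kk\otimes\h$.
\end{Prop}

\emph{Proof.} For sections $a,a'$ over $v,v'$ we have $[a,a']_\pm=va'_\pm-v'a_\pm+[a_\pm,a'_\pm]$. Hence $[W_+,W_-]\subset W$, $\A_+^i=\kappa^{-1}(L^{i,0})$ and $\A_-^j=\kappa^{-1}(L^{0,j})$. By \eqref{chart}, $\A_+^2+W_-$ and $W_++\A_-^2$ map isomorphically to $TM$. So we have a Monge-Amp\`ere system and a Lax connection with $H=\kk\otimes\h$.

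Let $X_i$ and $Y_i$ correspond to $x_i$ at $p_+$ and $p_-$. For $a\in\A_-$ let $\chi(a)$ be $-2$ times the coefficient of $h$ in $a_+$. Then
\begin{equation}\label{chi}
[a,X_1]\equiv\chi(a)X_1,\qquad[a,X_2]\equiv-\chi(a)X_2\mod\A_- .
\end{equation}
So $X_1\wedge X_2$ is parallel, and likewise $Y_1\wedge Y_2$. The line $\h\cap L^{2,2}$ is spanned by an element congruent to $[X_1,X_2]-\rho[Y_1,Y_2]$ mod $W$, and its isotropy shows that $\rho$ is constant. The contact form with $\theta([X_1,X_2])=1$ therefore has parallel $\Omega_\pm$.

By strong approximation, $\h$ is dense in the loop algebra at $p_+$. So $\A_-\to\T$ is onto, and $H_-$ is dense in $L^0$ at $p_+$. Now \eqref{chi} gives (P1). Let $a\in H_-$, and let $a_+$ have leading term $u$ of degree $j$. By \eqref{recursion}, $a_0=\dots=a_{j-1}=0$, and $a_j$ is a nonzero multiple of the coefficient of $h$ in $\ad(x_1+s_0x_2)^ju$. This is nonzero for $u=\tau^nh$ and $u=\tau^ne$. By Lemma \ref{prolong} the $\hat Y$ are bracket-generating, which gives (P2). \qed

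\medskip
Let $q$ be neither a zero nor a pole of $\omega$. Evaluating the Lax connection at $q$ gives a nontrivial Riccati pseudopotential $N_q\to M$.

\begin{Prop}\label{HeckeBT}
The special transformation with leg $N_q\to M$ leads to a Hecke system with the same datum. We call it the \emph{Hecke modification} at $q$.
\end{Prop}

\emph{Proof.} In the definition of $\h$, replace regularity at $q$ by membership in $L^0$, in $L^0+\C\tau^{-1}e$, or in $L^1$, where now $\tau$ is a coordinate at $q$. This gives algebras $\mathfrak k$ and $\bar\h$, and the space $\mathfrak e=\h+\bar\h$. The algebra $\bar\h$ is conjugate to $\h$ by a meromorphic matrix. Indeed, projective bundles on $C\setminus\{p_\pm\}$ are trivial, and $\mathrm{SL}_2(\OO)\to\mathrm{PGL}_2(\OO_Z)$ is onto.

Take $\varphi\in\OO$ vanishing on $Z$ with $\varphi(q)=1$, and use the gluing maps $\exp(w\varphi f)\gamma_\pm$ on $N=M\times\C$. Then $\kappa:TN\oplus\mathfrak k\to L/L^{0,0}$ is bijective, and the resulting $W_\pm$ are those of $N_q$. Nontriviality says that $L=\mathfrak k\oplus L^{2,2}$.

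On $\mathfrak e$ the form $B$ is minus the residue at $q$. It has radical $\mathfrak k$, and $\h/\mathfrak k$, $\bar\h/\mathfrak k$ are the two isotropic lines of $\mathfrak e/\mathfrak k$. The map $\mathfrak e/\mathfrak k\cong\mathfrak e\cap L^{2,2}\to L^{2,2}/L^{1,1}$ is isometric, hence bijective. It sends $\h\cap L^{2,2}$ to the line of $T_+-T_-$, so it sends $\bar\h\cap L^{2,2}$ to the line of $T_++T_-$. In particular $\bar\h\cap L^{2,1}=\bar\h\cap L^{1,2}=0$.

The kernel of $\kappa$ on $TN\oplus\bar\h$ is therefore a line projecting to a vector field $v\equiv T_++T_-$ mod $W$. The bracket formula gives $[v,W_\pm]\subset W_\pm+\<v\>$. A transversal to $v$ is a chart for $\bar\h$, and it carries the quotient system on $N/v$. Its contact form annihilates $W$ and $T_++T_-$, so the transformation is special. \qed

\section{The Spectral Curve}

In this section $M$ is primitive and $\dim H=\infty$. We assume that either $\g=K\partial_t$, or $\g=\sll(K)$ and $H$ spans $\g$ over $K$. In both cases
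\begin{equation}\label{standard}
\sum_{\pi\in S_3}\operatorname{sgn}(\pi)\,\ad y_{\pi1}\ad y_{\pi2}\ad y_{\pi3}=\<y_1,y_2,y_3\>\operatorname{id}_\g ,
\end{equation}
where $\<y_1,y_2,y_3\>\in K$ is a nonzero constant times the Wronskian or the determinant. For $\sll$ this is Schur's lemma. For vector fields, the left side has total differential order $3$, and an alternating expression in the $y_i$ uses up all three derivatives. The constant is found on $\sll$.

Let $R$ and $R_\pm$ be the unital $\kk$-algebras generated by these scalars, with the $y_i$ in $H$ and in $H_\pm$, respectively. If $b_1,b_2,b_3\in H$ and $\Delta=\<b_1,b_2,b_3\>\ne0$, then \eqref{standard} and Cramer's rule give
\begin{equation}\label{sandwich}
\textstyle\sum Rb_i\subset H\subset\Delta^{-1}\sum Rb_i .
\end{equation}
The same holds for $H_\pm$ and $R_\pm$, once we know that $H_\pm$ contains such a triple. For vector fields this follows from Lemma \ref{twosided}. For $\sll$, take a triple $b_i\in H$. By Lemmas \ref{basic}(c) and \ref{twosided}, some nonzero $y\in H_-$ has all $[b_i,y]$ and $[b_j,[b_i,y]]$ in $H_-$, and these elements span $\g$.

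\begin{Prop}\label{curve}
The rings $R,R_+,R_-$ have the same fraction field $F$, which is the function field of a smooth projective curve $C$ over $\kk$. The sets $S_\pm$ of poles of $R_\pm$ are finite, nonempty and disjoint, and $S_+\cup S_-$ is the set of poles of $R$. Each of the three rings contains a nonzero ideal of the ring of all functions regular off its poles.
\end{Prop}

\emph{Proof.} By \eqref{sandwich}, $R_\pm\ne\kk$. Let $\varphi\in R_-\setminus\kk$. By \eqref{standard} and Lemma \ref{basic}(d),
\begin{equation}\label{almost}
\varphi E^i\subset E^i+E_\varphi\qquad(i\gg0).
\end{equation}
Thus $\dim\sum_{j\le n}\varphi^jE^i\le\dim E^i+n\dim E_\varphi$, and $E^i$ has rank at most $\dim E_\varphi$ over $\kk(\varphi)$. The same bound holds for $H_+=\bigcup E^i$. So $R_+$ lies in a finite extension of $\kk(\varphi)$, and its fraction field is a function field of one variable. By Lemma \ref{basic}(c), each element of $H$ is mapped into $H_-$ by a nonzero polynomial in $\varphi$. Hence $R$ and $R_-$ have the same fraction field, and by symmetry so does $R_+$.

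For $\sll$, the algebra $FH$ is a form of $\sll$ over $F$, and it is split by Tsen's theorem. For vector fields, $H$ preserves $R$ by \eqref{standard}, so $FH=\operatorname{Der}_\kk F$. In either case, \eqref{sandwich} shows that $H$ (or $H_\pm$) has bounded pole order at a point exactly when $R$ (or $R_\pm$) is regular there.

At $p\in S_+$ the maximal pole order of $E^i$ tends to infinity. By \eqref{almost}, every $\varphi\in R_-$ is then regular at $p$. So $S_+\cap S_-=\emptyset$. By \eqref{sandwich} for $H_-$, all of $U$ is regular at all but finitely many points outside $S_-$. Since $U$ generates $H$, the set $S_+$ is finite. Likewise $S_-$ is finite, and by Lemma \ref{basic}(c), $R$ has no other poles.

Finally, take in one of the three rings an element $\psi$ having all the poles of that ring. The ring of functions regular off these poles is finite over $\kk[\psi]$, so the conductor is nonzero. \qed

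\begin{Prop}\label{Riccati}
For every pseudopotential of a primitive Euler-Lagrange system, $H$ is finite-dimensional.
\end{Prop}

\emph{Proof.} Otherwise apply Proposition \ref{curve} with $\g=K\partial_t$, and take $p\in S_+$. Say that $(\tau^{j+1}+\cdots)\partial_\tau$ has exponent $j$ at $p$. Let $I\subset I'$ be the sets of exponents of $H_-$ and $U$. They are bounded below, they contain all large integers, and $|I'\setminus I|\le\dim U/H_-\le2$.

Let $-n=\min I'$. Since $U$ generates the unbounded algebra $H$, we have $n\ge2$. If $j\in I$ and $j'\in I'$ are distinct, then $j+j'\in I'$. So $-n\notin I$, for otherwise we could descend indefinitely from a large exponent not divisible by $n$. Hence $I-n\subset I'$, and $I$ has no negative elements.

The least element of $I$ in each class mod $n$ now yields an element of $I'\setminus I$. So $n=2$ and $I'\setminus I=\{-2,j\}$ with $j$ odd. An element $(c\tau+\cdots)\partial_\tau$ of $H_-$ acts on $U/H_-$ with eigenvalues $-2c$ and $jc$. The trace vanishes, so $c=0$. Thus $H_-$ acts nilpotently, against Lemma \ref{basic}(b). \qed

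\begin{Prop}\label{Iwahori}
Let $\g=\sll(K)$. Then $S_+$ is a single point $p_+$, and $W_+\cap\A_-=0$. In a suitable basis at $p_+$, the closures of $H_-$ and $U$ are $L^0$ and $L^1$.
\end{Prop}

\emph{Proof.} Let $\Gamma\subset\bar U$ be the closures of $H_-\subset U$ in the sum of the completions of $\sll(F)$ at the points of $S_+$. By Proposition \ref{curve} they are open and bounded, while the algebra generated by $\bar U$ is unbounded at every point of $S_+$. So $\bar U$ is not a subalgebra. This forces $\dim\bar U/\Gamma=2$, and hence $W_+\cap\A_-=0$. Choose $y\in H_-$ that is not nilpotent on $\bar U/\Gamma$.

At each $p\in S_+$ the eigenvalues $0,\pm\alpha$ of $\ad y$ are integral. If $\alpha$ is a unit, choose a standard basis at $p$ with $y=\frac12\alpha h$, and put $\delta=\frac12\alpha(p)\ad h$ on that summand. Otherwise put $\delta=0$ there. Then $\ad y-\delta$ commutes with $\delta$ and is topologically nilpotent. So $\delta$ is the semisimple part of $\ad y$ on any quotient of two lattices stable under both. It follows that the derivation $\delta$ preserves $\Gamma$ and $\bar U$, and is nonzero at some point $p$. Fix this $p$, and let $c,0,-c$ be the weights of $e,h,f$ there.

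For $V=\Gamma$ or $\bar U$, let $v_e(V),v_h(V),v_f(V)$ be the least orders at $p$ of the three components of elements of $V$. They are attained on weight vectors. Since $\Gamma$ is a bounded algebra containing $y$, we have $v_h(\Gamma)=0$. If $v_h(\bar U)<0$, bracketing with $\Gamma$ shows that $\bar U/\Gamma$ has all three weights $c,0,-c$, which is impossible. So $v_h(\bar U)=0$, and
\[
v_e(\Gamma)+v_f(\bar U)\ge0,\qquad v_e(\bar U)+v_f(\Gamma)\ge0 .
\]
Unboundedness at $p$ requires $r=-v_e(\bar U)-v_f(\bar U)>0$. Hence $v_e(\bar U)<v_e(\Gamma)$ and $v_f(\bar U)<v_f(\Gamma)$, and $\bar U/\Gamma$ has a basis $u,u'$ of weights $c,-c$ attaining these minima. After rescaling $e$ and $f$, their components at $p$ are $\varphi e$ and $f$, where $\varphi$ has order $-r$.

Let $\Psi$ be the set of $\psi$ such that $\psi h$, placed in the summand $p$ alone, lies in $\Gamma$. It is an open subspace of $\kk[[\tau]]$. If $\psi\in\Psi$ vanishes at $p$, comparison of orders shows that $[\psi h,u]$ and $[\psi h,u']$ lie in $\Gamma$. Then $[[\psi h,u],u']=2\varphi\psi h$ lies in $\bar U$ and has weight zero, so $\varphi\psi\in\Psi$. If $r>1$, we start from a large order congruent to $1$ mod $r$ and reach the negative order $1-r$. So $r=1$ and $\Psi=\kk[[\tau]]$.

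These brackets now show that $\Gamma=L^0\oplus\Gamma'$, with $\Gamma'$ supported at the other points. Bracketing $u,u'$ with $h$ gives $\bar U=L^1\oplus\Gamma'$. This generates an algebra bounded at the other points, so there are none. \qed

\section{Recognizing a Hecke System}

\begin{Prop}\label{recognition}
Let $M$ be a primitive Euler-Lagrange system with an $\sll(K)$-valued Lax connection such that $H$ is infinite-dimensional and spans $\sll(K)$. Then $M$ is a Hecke system, and $\A$ is isomorphic to its algebra $\T\ltimes(\kk\otimes\h)$. Moreover, $R=\kk\otimes R_0$, where $R_0\subset\C((t))$ has normalization $\OO$.
\end{Prop}

\emph{Proof.} {\bf Step 1: the curve is constant.} Since $\A$ normalizes $H$ and $\A_-$ normalizes $H_-$, each $v\in\T$ preserves $R$, $R_-$, and the ideal of $R_-$ generated by the scalars $\<y_1,y_2,y_3\>$. By Proposition \ref{Iwahori}, this ideal vanishes at $p_+$ and contains a uniformizer $\tau$. On Laurent expansions, $v$ acts as the coefficientwise derivative plus $(v\tau)\partial_\tau$. So it does not raise pole orders at $p_+$, nor likewise at $p_-$.

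Thus $R$ is a union of finite-dimensional $\T$-stable subspaces of $\kk((t))$. The reduced echelon basis of such a subspace has constant coefficients. Hence $R=\kk\otimes R_0$ with $R_0\subset\C((t))$, and $C,p_\pm$ are defined over $\C$. Write $\OO_\kk=\kk\otimes\OO$. By the same argument, $\T$-stable ideals of $\OO_\kk$ come from $\OO$.

\smallskip
{\bf Step 2: the algebra is constant.} The trace form is integral on the Lie algebra lattice $\OO_\kk H$. Let $\Lambda$ be maximal among the $\A$-stable $\OO_\kk$-lattices containing $H$ on which it is integral, and let $\Lambda^\#$ be the dual lattice. We claim that $\Lambda=\Lambda^\#$.

The discriminant ideal is $\T$-stable, so any maximal ideal $\m$ containing it is $\T$-stable. By maximality, $\m^{-1}\Lambda\cap\m\Lambda^\#\subset\Lambda$. Diagonalizing the form at $\m$, we see that its entries have order $0$ or $1$. The discriminant has even order, so at $\m$ the quotient $\Lambda^\#/\Lambda$ is a nondegenerate quadratic plane. Its isotropic lines are $\A$-stable and give larger integral lattices, a contradiction.

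A self-dual lattice in $\sll(F)$ is the lattice of trace-free endomorphisms of a rank-$2$ bundle. Such a bundle is projectively trivial on our affine curve, whose Picard group is divisible. So $\Lambda\cong\sll(\OO_\kk)$. Since its $\OO_\kk$-linear derivations are inner, $\A$ embeds in $\T\ltimes\sll(\OO_\kk)$.

The largest ideal $\mathfrak a$ with $\sll(\mathfrak a)\subset H$ is nonzero and $\T$-stable, so we may regard it as an ideal of $\OO$. The image of $\A$ modulo $\mathfrak a$ is an invariant involutive distribution on $M\times\mathrm{SL}_2(\OO/\mathfrak a)$. A local section of one of its leaves is a gauge transformation that turns this image into the semidirect product of $\T$ with a constant subalgebra. It lifts to $\mathrm{SL}_2(\OO)$ as a product of elementary matrices. So we may assume that $\A=\T\ltimes(\kk\otimes\h)$, where $\sll(\mathfrak a)\subset\h\subset\sll(\OO)$.

\smallskip
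{\bf Step 3: $M$ is a chart.} Choose Laurent polynomial matrices $\gamma_\pm$ giving the bases in Proposition \ref{Iwahori}, and form $\kappa:\A\to L/L^{0,0}$. Since $\A_-$ normalizes $H_-$ and $L^0$ is its own normalizer, $a_+\in L^0$ for $a\in\A_-$. It follows that $\kappa$ maps $W_+$ onto $L^{1,0}/L^{0,0}$ and induces a surjection of graded Lie algebras $\operatorname{gr}\A_+\to\mathfrak n$. The same holds for $\A_-$ in the other summand. To prove that $\kappa$ is bijective, it suffices to verify \eqref{Serre} in $\operatorname{gr}\A_\pm$.

The kernel $\K$ of $\kappa$ is finite-dimensional, and $[W_\pm,\K]\subset W_\pm\oplus\K$. Taking the $\K$-component defines a connection on $\K$ along $W$. It is a Lax connection by the Jacobi identity.

Since $\mathfrak n$ is free in degrees up to $3$, the map $\kappa$ is injective on $\A_+^3+W_-$. With $X_i$ and $\chi$ as in \eqref{chi}, there is $s\in\K$ with $s\equiv(\ad X_1)^3X_2$ mod $\A^3_+$. By \eqref{chi} and \eqref{matched},
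\begin{equation}\label{eigen}
[Y,s]-2\chi(Y)s\in(\A_+^3+W_-)\cap(\K+W_-)=W_- .
\end{equation}
Let $\tilde\A_-$ be the algebra generated by $W_-$ for the direct sum connection, with values in $\g\oplus\mathfrak{gl}(\K)$. By \eqref{eigen}, each $a\in\tilde\A_-$ maps $s$ to $2\chi(a)s$. Let $I=\tilde\A_-\cap\g$. It acts trivially on $\K$, and it is nonzero because $\dim H_-=\infty$.

Take $x\in I$ with $x_+$ of least leading degree $j\ge0$. If $j>0$, some $[X_i,x]$ has leading degree $j-1$. This element lies in $\g$ and in $W_++\tilde\A_-$, and its $W_+$-component vanishes because $j-1\ge0$. So it lies in $I$, against minimality. Hence $j=0$ and $\chi(x)\ne0$. Then $2\chi(x)s=0$ gives $s=0$. The other relations are proved in the same way.

So $\kappa$ is bijective over $\kk$, and \eqref{RR} gives $\codim\h=6-3g$. Injectivity is a rank condition on a finite matrix, so $\kappa$ is bijective at generic points. The other conditions in \eqref{chart} hold because $\ed\theta$ is nonzero on both $W_\pm$.

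\smallskip
{\bf Step 4: the form $\omega$.} Put $H^{i,j}=H\cap L^{i,j}$. By \eqref{chart},
\[
H^{i,1}/H^{i-1,1}\cong L^i/L^{i-1}\ \ (i\ge3),\qquad H^{i,j}=H^{i,1}\oplus\kk\Phi\oplus H^{1,j}\ \ (i,j\ge2).
\]
The operator $\nabla_X$ raises $i$ by at most one and preserves $j$, and symmetrically for $\nabla_Y$. In the frame of \eqref{chi}, both $\Omega_+$ and $X_1\wedge X_2$ are parallel along $W_-$, so $\theta([X_1,X_2])$ is constant. Hence the leading terms of $\Phi_\pm$ are constant multiples of $\tau^{-1}h$. It follows that the $\nabla_X\Phi$ span $H^{3,1}$ and the $\nabla_Y\Phi$ span $H^{1,3}$.

Define $B$ by \eqref{B}, using formal $1$-forms $\omega_\pm$ at $p_\pm$ with simple zeros and complex coefficients to be chosen. It is invariant and parallel. Choose the leading coefficients so that $B(\Phi,\Phi)=0$. Differentiating gives $B(\Phi,H^{3,3})=0$. Suppose that $B(\Phi,H^{i-1,3})=0$ for some $i\ge4$.

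If $i$ is odd, then $H^{i,3}=H^{i-1,3}+[\Phi,H^{i-2,1}]$, which is orthogonal to $\Phi$.

Let $i$ be even. Differentiating $B(\Phi,H^{i-1,1})=0$ along $W_-$ shows that $B(H^{2,3},H^{i-1,1})=0$. Since $\nabla_X\nabla_Y\Phi\in H^{2,3}$, a further derivative along $W_+$ gives $B(\nabla_Y\Phi,H^{i,1})=0$. Take $x\in H^{i,1}$ with leading term $\tau^{-i/2}h$. Then $\nabla_Yx\in H^{i-1,2}$. So $B(\Phi,x)$ is killed by $W_-$ and is constant. Adding a constant multiple of $\tau^{i/2}\ed\tau$ to $\omega_+$ makes it zero, without changing $B(\Phi,H^{i-1,j})$ for any $j$.

Doing the same at $p_-$, we obtain $B(\Phi,H)=0$. The iterated derivatives of $\Phi$ span $H$, because together with $W$ and $T_+$ they span a space stable under $\ad W$. Hence $B$ vanishes on $\h$.

In particular, the total residue of $\omega_\pm$ against any element of $\mathfrak a^2$ is zero. By Serre duality, $\omega_\pm$ are the expansions of a meromorphic form $\omega$ on $C$. Let $Z$ be its polar divisor. The image $\mathfrak l$ of $\h$ in $\sll(\OO_Z)$ is isotropic, so
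\[
6-3g=\codim\h\ge\codim\mathfrak l\ge\tfrac32\deg Z\ge\tfrac32(4-2g).
\]
Equality holds throughout. So $\omega$ has no other zeros, $\mathfrak l$ is Lagrangian, and $\h$ is its preimage. \qed

\section{Proof of the Classification}

\subsection{The Stationary Case}

\begin{Prop}\label{stationary}
Let $M$ be a primitive Euler-Lagrange system with a Lax connection for which $H=\g=\sll(\kk)$. If $\eta=\nabla y$ for some $y\in\g$, then the special transformation of the associated Riccati pseudopotential is of kind {\rm (II)}.
\end{Prop}

\emph{Proof.} Identify $\sll$ with $(\C^3,\times)$ and lift $W$ to $P=M\times\mathrm{SO}(3)$, where it is bracket-generating. Elements $u\in\g$ become equivariant maps $P\to\C^3$. The generators $J_a$ of the principal action satisfy $J_au=a\times u$. For any map $u:P\to\C^3$ write $u^\sharp=\sum u^iJ_i$. Then $T_+-T_-=\Phi^\sharp$. Put $T=\frac12(T_++T_-)$, and write $u_i=X_iu$ and $u_i'=Y_iu$.

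The hypothesis reads $Xy=\Phi\times X\Phi$ and $Yy=-\Phi\times Y\Phi$. With Lemma \ref{linearized} it gives $T_+y=2\Phi_1\times\Phi_2$ and $T_-y=-2\Phi_1'\times\Phi'_2$, so
\begin{equation}\label{star}
\Phi\times y=2\Phi_1\times\Phi_2+2\Phi'_1\times\Phi'_2 .
\end{equation}
Put $D=\det(\Phi,\Phi_1,\Phi_2)=-\det(\Phi,\Phi_1',\Phi_2')$ and $\lambda=4D-y\cdot y$. By \eqref{Moutard}, $YD=\det(Y\Phi,\Phi_1,\Phi_2)$. By \eqref{star}, $y\cdot Yy$ is twice this. So $\lambda$ is constant.

\smallskip
{\bf Step 1: $D\ne0$.} Suppose $D=0$, so that $y\cdot y$ is constant. The spaces $E_\pm=\<\Phi,W_\pm\Phi\>$ have dimension at most $2$ and are parallel along $W_\mp$. No line is parallel along all of $W$, so we may assume $\dim E_+=2$. Then $Xy=\sigma(X)n$, where $n$ spans $E_+^\perp$ and $\sigma\ne0$. Also $y\cdot n=0$, that is, $y\in E_+$.

Suppose that $\dim E_-=2$, and let $n'$ span $E_-^\perp$. Then $y\cdot n'=0$, and $n\cdot n'=0$ because $Yy\in E_+$. The vectors $n,n'$ are independent, or else their line would be parallel. So $y$ is a multiple of $\Phi$. Differentiating gives $n\in E_+$ and $n'\in E_-$. Thus $n,n'$ span a totally isotropic plane in $\C^3$, which is absurd.

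Hence $\dim E_-=1$ and $Yy=0$. Then $\sigma\otimes n$ is parallel along $W_-$. If $n$ is not null, we normalize it, and $\sigma$ violates (P1). If $n$ is null, its line is parallel along $W_+$ as well. This is clear if $y$ is a multiple of $n$, and otherwise it follows from $Xn\cdot n=Xn\cdot y=0$. This contradiction proves $D\ne0$.

\smallskip
{\bf Step 2: symmetries.} For $c\in\C^3$ put $\varphi=c\cdot\Phi$ and
\begin{equation}\label{Vc}
V_c=\varphi T+\varphi_2X_1-\varphi_1X_2+\varphi_2'Y_1-\varphi_1'Y_2+\tfrac12(c\times y)^\sharp .
\end{equation}
By Lemma \ref{linearized}, modulo $W$,
\[
2[X,V_c]\equiv\big(\varphi\,X\Phi-(X\varphi)\Phi+c\times(\Phi\times X\Phi)\big)^\sharp=0,
\]
and similarly $[Y,V_c]\equiv0$. So $V_c$ preserves $W$.

In the formula $\theta([V_a,V_b])=V_a(b\cdot\Phi)-V_b(a\cdot\Phi)-\ed\theta(V_a,V_b)$, the terms in $T$ contribute nothing. Put $s=\frac12(a\times b)\cdot(\Phi\times y)$. By \eqref{star}, the derivatives along $W$ contribute $-2s$, the vertical derivatives $s$, and the last term $s$. So $\theta([V_a,V_b])=0$. A symmetry annihilated by $\theta$ is vertical, since $\ed\theta|_W$ is nondegenerate, and then its coefficients are constant. Hence the $J_a$ and $V_c$ span a Lie algebra $\mathfrak d$. It acts locally freely because $D\ne0$. Let $\Sigma=P/\mathfrak d$, a surface.

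\smallskip
{\bf Step 3: the space form.} The identity $\varphi\,\Phi_1\times\Phi_2+\varphi_1\Phi_2\times\Phi+\varphi_2\Phi\times\Phi_1=Dc$ and its primed version give
\[
J_ay=a\times y,\qquad V_cy=\tfrac12\big(\lambda c+(c\cdot y)y\big).
\]
Let $\mathbb S=\{\xi_0^2+\lambda\,\xi\cdot\xi=1\}\subset\C\oplus\C^3$ be the space form of curvature $\lambda$; for $\lambda=0$ take the Euclidean space $\xi_0=1$. The displayed formulas are the action of its isometry algebra on the planes $\xi_0+\xi\cdot y=0$. So $\mathfrak d$ is that algebra, and the $J_a$ fix $o=(1,0)$. Our planes are nondegenerate, since $\lambda+y\cdot y=4D\neq0$.

The function $\nu=(\Phi\cdot y)^2+\lambda\,\Phi\cdot\Phi$ is not zero. Otherwise, differentiating along $W_+$ gives $(\Phi\cdot y)y+\lambda\Phi=0$. Pairing with $y$ gives $\Phi\cdot y=0$, and another derivative gives $y=0$, which contradicts $D\neq0$. Define
\[
x=\nu^{-1/2}(-\Phi\cdot y,\ \Phi):P\to\mathbb S .
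\]
This point is determined by lying on the plane $y$ and on its first-order variations along $W$. So $x$ is $\mathfrak d$-equivariant, and $\ed x(W)$ is tangent to that plane. Since $D\ne0$, $\ed x$ is injective on $W_+$ and on $W_-$.

The vectors of $W$ tangent to the orbit are $V_c-\frac12(c\times y)^\sharp$ with $c\cdot\Phi=0$. By \eqref{star}, such a vector maps $\Phi$ to $\frac12(c\cdot y)\Phi$. As $\Phi\cdot\ed y=0$ on $W$, it annihilates $x$. Therefore $\ed x|_W$ factors through an injection $T\Sigma\to T\mathbb S$. By equivariance, these injections induce a single nondegenerate metric on $\Sigma$.

We obtain an equivariant map over $\Sigma$, hence a local isomorphism, from $P$ to the manifold of Example {\bf 2}. The first three equations of \eqref{isom} hold on $W$. Their derivatives show that $(\mu^1_2-\vartheta^1_2)\wedge\vartheta^i$ vanishes on $W_+\times W_-$, so the fourth holds too. Thus $M=P/G_o$.

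Finally, the Riccati pseudopotential is $N=P/\mathfrak b$, where $\mathfrak b=\{J_a:a\cdot c=0\}$ for a null vector $c$. The algebra $\mathfrak b+\C V_c$ is that of $G_\ell$, for the geodesic $\ell$ through $o$ with direction $c$. By \eqref{Vc}, $V_c\equiv\varphi T$ modulo $W$ and $\mathfrak b$. So the contact form of $P/G_\ell$ annihilates $T_++T_-$, and $P/G_\ell$ is the system $\bar M$ of Theorem \ref{ThmA}. \qed

\subsection{Proof of Theorem \ref{ThmB}}
By Proposition \ref{Riccati}, the algebra $\A$ of the pseudopotential $N\to M$ is a transitive Lie algebroid of finite rank. Such algebroids are locally trivial \cite[Chapter 8]{Ma}. So there is a fibre coordinate $w$ in which $\A$ is spanned by $\T$ and a fixed finite-dimensional algebra of vector fields on the $w$-line. This algebra is nonzero by nontriviality. By Lie's classification we may take it to be $\<\partial_w\>$, $\<\partial_w,w\partial_w\>$ or $\sll$. The first two cases give (I), with the nontrivial conservation law $\sigma_0$ or $\sigma_1$, respectively.

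In the third case we have a Lax connection $A_0$ with $H=\sll(\kk)$. Formula \eqref{eta} makes sense for any lift $A$ of $W$, so we can solve
\[
\partial_tA=\eta(A),\qquad A|_{t=0}=A_0
\]
in $\sll(\kk[[t]])$. If $A$ is a Lax connection modulo $t^n$, then by Lemma \ref{linearized} the $t$-derivative of its curvature on $W_+\times W_-$ vanishes modulo $t^n$. So $A$ is a Lax connection modulo $t^{n+1}$, and hence to all orders.

From now on $H$ and $R\subset\kk[[t]]$ refer to $A$. Both are stable under $\partial_t$, because $\eta$ takes values in $H$. Choose $b_1,b_2,b_3\in H$ that form a basis at $t=0$. Then \eqref{sandwich} holds with $\Delta(0)\ne0$.

Suppose that $\partial_t\varphi$ vanishes at $t=0$ for all $\varphi\in R$. By \eqref{sandwich}, the rule $x(0)\mapsto\partial_tx(0)$, for $x\in H$, is a well-defined derivation of $\sll(\kk)$. Write it as $-\ad y$. Applying it to $\nabla_vx$ gives $[\eta(v)-\nabla_vy,x]=0$ at $t=0$. So $\eta(A_0)=\nabla y$, and Proposition \ref{stationary} gives (II).

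Otherwise $R\ne\kk$, so $H$ is infinite-dimensional, and $M$ is a Hecke system by Proposition \ref{recognition}. The inclusion $R_0\subset\C[[t]]$ defines a point $q\ne p_\pm$ of $C$. By \eqref{sandwich}, evaluation at $q$ and evaluation at $t=0$ have the same kernel in $H$. Hence $N=N_q$.

A derivation of a finitely generated complex domain extends to its normalization \cite{Se}, and therefore preserves the conductor. Since $\partial_t$ does not vanish at $q$, the conductor of $R_0$ contains some $\psi$ with $\psi(q)\ne0$. By Cramer's rule and \eqref{sandwich}, $\psi\Delta\,\sll(\OO_\kk)\subset H$. As $\mathfrak l$ is isotropic, $q$ is not a pole of $\omega$. Proposition \ref{HeckeBT} gives (III). \qed

\medskip
\emph{Proof of Corollary \ref{Cor}.} By Theorem \ref{ThmA}, a rank-$1$ transformation exists if and only if a nontrivial pseudopotential does, and then a special one exists. Theorem \ref{ThmB} gives necessity. For sufficiency, use the pseudopotentials $\ed w=\sigma$, $P/(G_o\cap G_\ell)$ and $N_q$. \qed

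\section{Two Examples}\label{examples}

{\bf 1.} \emph{Every Hecke datum of genus $2$ has a chart.} Here $Z=0$, and $p_\pm$ are not Weierstrass points. Let $\varepsilon_1,\varepsilon_2,\varepsilon_3$ be line bundles of order $2$ with trivial product. Their orthogonal sum $\mathcal E$ is the adjoint bundle of a projective bundle. We have $H^0(\mathcal E(p_\pm))=0$, since $2p_\pm\sim2p$ forces $p=p_\pm$. By Riemann-Roch, $H^0(\mathcal E(p_++p_-))$ maps isomorphically to the fibre at either point by taking residues. For generic Borel subalgebras in the two fibres, the resulting isomorphism of fibres takes the nilradical of neither into the other Borel subalgebra. This is the condition $\h\cap L^{2,1}=\h\cap L^{1,2}=0$. By \eqref{RR}, $\h+L^{0,0}$ has codimension $5$, and a transverse family of gluing maps is a chart.

We expect these to be the equations of surfaces conjugate with respect to a quadratic line complex, in view of the description of bundles in genus $2$ in \cite{NR}. Rouyer \cite{Ro} studied such surfaces together with the deformation of quadrics. We do not prove or use this identification.

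\medskip
{\bf 2.} \emph{A special transformation between a negative and a positive system.} We work over $\mathbb R$. Let $M$ be the system of surfaces with Gauss curvature $-1$ in $\mathbb E^3$, which is negative \cite{Hu2}. The type of a system is the sign of $\det S$, where $S:W_+\to W_-$ is $X\mapsto[X,T_+]_-$. Equivalently, it is read from the determinant of
\begin{equation}\label{five}
X_1,\quad X_2,\quad T_+,\quad[X_1,T_+],\quad[X_2,T_+].
\end{equation}
A conservation law gives a pseudopotential with $T_+-T_-=\varphi\,\partial_w$. Euclidean motions act transitively on $M$ and preserve $\Pi$. So by Noether's theorem \cite{BGG}, at a given point we may take $\varphi=1$ and prescribe $(\varphi_1,\varphi_2,\varphi_1',\varphi_2')\in\mathbb R^4$ at will.

The calculation following \eqref{Vc} shows that the fibres of $N\to\bar M$ are generated by the field $V$ given by \eqref{Vc} without its last term. Up to a continuous nonvanishing factor, $\det\bar S$ is thus the determinant on $N$ of $V$ and the fields \eqref{five}. Modulo $W_+$ and $T_+$,
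\[
[X_i,T_+]\equiv SX_i+\varphi_i\partial_w,\qquad V\equiv\varphi_2'Y_1-\varphi_1'Y_2-\tfrac12\partial_w .
\]
The determinant is $-\frac12\det S$ plus a nondegenerate bilinear form in $(\varphi_i)$ and $(\varphi_j')$, and it takes both signs on $\mathbb R^4$. So $M$ has special partners of both types. In particular, region $6$ of the diagram in \cite{Hu2} is not empty.

\section{Open Questions}

\begin{enumerate}
\item[\bf a.] Theorem \ref{ThmB} says nothing when both systems fail to be primitive. What is the list in that case?
\item[\bf b.] Is there a normal form for the transformations of kind (I) that need two quadratures?
\item[\bf c.] Which Hecke data of genus $0$ and $1$ have charts, and what are their real forms?
\item[\bf d.] Proposition \ref{Riccati} and the flow $\partial_tA=\eta$ both use the variational structure. What replaces Theorem \ref{ThmB} for general Monge-Amp\`ere systems?
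\end{enumerate}

\end{document}
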